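\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ad}{\operatorname{Ad}}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{On Costantini's theorem for spherical conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cO$ be a spherical conjugacy class of a simple simply-connected group
$G$ in characteristic zero. We give a short self-contained proof of
Costantini's description of the simple $G$-modules occurring in $k[\cO]$, and
we reduce his tables of highest weights for $k[\cO]$ to three formulas.
\end{abstract}

\section{Introduction}

Cantarini, Carnovale and Costantini \cite{CCC} showed that a spherical
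conjugacy class, that is, one containing a dense orbit of a Borel subgroup, is
largely governed by a single element of the Weyl group. Costantini \cite{Co}
then used this element to decompose the ring of regular functions on the class.

Let $G$ be a simple simply-connected algebraic group over an algebraically
closed field $k$ of characteristic zero, with Borel subgroup $B$, maximal torus
$T\le B$ and Weyl group $W$. For a conjugacy class $\cO$, let $w(\cO)$ be the
element $w\in W$ for which $\cO\cap BwB$ is dense in $\cO$. A dominant weight
\emph{occurs} in $k[\cO]$ if it is the highest weight of a simple submodule,
and $\lambda(\cO)$ denotes the set of such weights.

Several cases were understood before \cite{Co}. The minimal unipotent class is
covered by \cite{VP}, and the semisimple spherical classes by \cite{Vu} and
\cite{Kr}. Further unipotent classes were treated by McGovern \cite{MG}, by
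Adams, Huang and Vogan \cite{AHV}, and by Panyushev \cite{Pa}. The general
result, which we reprove here, is the following (\cite{Co}, Theorem 3.22).

\begin{maintheorem}
Let $\cO$ be a spherical conjugacy class and $w=w(\cO)$. Then $\lambda(\cO)$
consists of the dominant weights $\lambda$ with $w\lambda=-\lambda$ and
$\lambda(S_\cO)=1$.
\end{maintheorem}

The group $S_\cO$ is the one defined in \cite{Co}. The fixed points of $w$ in
$T$ decompose as $T^w=(T^w)^\circ\times R$, with $R$ an elementary abelian
$2$-group, and $S_\cO$ is the centralizer in $R$ of any $x\in\cO\cap wB$.

The proof in \cite{Co} degenerates $\cO$ to a horospherical space by a theorem
of Brion \cite{Br}. It identifies the limit by means of elementary embeddings
and adapted Levi subgroups (\cite{BLV}, \cite{BP}), and then compares the base
point provided by that theory with a point of $wB$. It also takes from
\cite{CCC} and \cite{Ca} the structure of $w$ and of the dense $B$-orbit, which
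those papers obtain partly case by case. Lu \cite{Lu} later found a short
argument for the stabilizer of the dense orbit. We know of no earlier proof of
the theorem that avoids the degeneration.

Our proof takes place at a single point $x\in wB$. A computation with the
Killing form gives the centralizer of $x$ in $B$, and also shows that $w^2=1$.
For a weight $\lambda$ as in the theorem we then write down a $B$-eigenfunction
on the dense orbit. Its square is a matrix coefficient, so it is regular on
$\cO$. No degeneration, embedding theory, parabolic subgroup or classification
is needed.

Two ingredients are borrowed, and both are proved in full below. The
computation with the Killing form is Lu's (\cite{Lu}, Lemmas 2.1 and 2.2). The
matrix coefficient and the extraction of its square root are Costantini's
(\cite{Co}, Proposition 3.11 and Lemma 3.3). What we add is the deduction of
$w^2=1$ from Lu's computation, and the observation that nothing else is then
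required.

Section 2 fixes the notation and Section 3 contains the whole proof. Section 4
is a complement on the explicit value of $S_\cO$, which \cite{Co} computes
class by class. We show by a symmetry argument that only three answers are
possible, and we decide between them. The list of spherical classes is used
only in this last step.

\section{Preliminaries}

Let $U$ be the unipotent radical of $B$, and let $\mathfrak g$, $\mathfrak b$,
$\mathfrak u$ be the Lie algebras of $G$, $B$, $U$. The Killing form $\kappa$
is invariant and non-degenerate, and $\kappa(\mathfrak u,\mathfrak b)=0$. We
write $\Phi$ for the roots, $\Phi^+$ for the positive roots, and $e_\alpha$ for
a non-zero vector of the root space $\mathfrak g_\alpha$. The character group
of $T$ is $P$, and characters of $T$ are extended to $B$ trivially on $U$. The
set of dominant weights is $P^+$, and $V(\lambda)$ is the simple module of
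highest weight $\lambda$. We put $T_2=\{t\in T\mid t^2=1\}$, and $C(y)$ is the
centralizer of $y$ in $G$.

For $w\in W$ with representative $\dot w$, put $w(t)=\dot wt\dot w^{-1}$ and
\[
T^w=\{t\in T\mid w(t)=t\},\qquad U^w=U\cap\dot wU\dot w^{-1}.
\]
Then $B\cap\dot wB\dot w^{-1}=TU^w$. The group $U^w$ is connected, and its Lie
algebra is spanned by the $e_\alpha$ with $\alpha>0$ and $w^{-1}\alpha>0$.

If $X$ is a $G$-variety, $G$ acts on $k[X]$ by $(g.F)(y)=F(g^{-1}.y)$. The
multiplicity of $V(\lambda)$ in $k[X]$ is the dimension of the space of
$B$-eigenvectors of weight $\lambda$. As the characteristic is zero, an orbit
is isomorphic to the quotient by a stabilizer, and a connected subgroup
centralizes $y$ if and only if $\Ad(y)$ is trivial on its Lie algebra.

\section{The main theorem}

Let $\cO$ be spherical and $w=w(\cO)$. The dense $B$-orbit of $\cO$ is open and
lies in a single Bruhat cell, which must be $BwB$. Since $b\dot wb'$ is
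$B$-conjugate to $\dot wb'b$, this orbit contains a point $x\in wB$. We choose
$\dot w$ so that $x=\dot wu$ with $u\in U$. Put $H=C(x)$,
$\mathfrak h=\operatorname{Lie}H$ and $T_x=T\cap H$. As the $B$-orbit of $x$ is
open,
\begin{equation}\label{open}
\mathfrak g=\mathfrak b+\mathfrak h .
\end{equation}

\begin{lemma}[\cite{Lu}; see also \cite{CCC}, \cite{Ca}]\label{stab}
We have $B\cap H=T_xU^w$ and $(T^w)^\circ\le T_x\le T^w$.
\end{lemma}

\begin{proof}
Let $y$ be any element of $wB$, and let $b\in B$ commute with $y$. Then
$b\in B\cap yBy^{-1}=TU^w$, say $b\in tU^w$ with $t\in T$. Hence
$b=y^{-1}by\in w^{-1}(t)U$, which forces $t\in T^w$. Thus
\begin{equation}\label{upper}
B\cap C(y)\le T^wU^w\qquad\text{for all }y\in wB .
\end{equation}

Now let $\xi\in\operatorname{Lie}(T^wU^w)$ and put
$\eta=\Ad(x^{-1})\xi-\xi$. We have $\Ad(\dot w^{-1})\xi\in\xi+\mathfrak u$, and
$U$ acts trivially on $\mathfrak b/\mathfrak u$. So $\eta\in\mathfrak u$, and
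$\eta$ is orthogonal to $\mathfrak b$. It is also orthogonal to $\mathfrak h$,
since $\kappa(\eta,\zeta)=\kappa(\xi,\Ad(x)\zeta-\zeta)=0$ for
$\zeta\in\mathfrak h$. By \eqref{open}, $\eta=0$. Therefore the connected group
$(T^w)^\circ U^w$ lies in $H$. Together with \eqref{upper} for $y=x$, this
gives both assertions.
\end{proof}

The next two statements are known from \cite{CCC} and \cite{Ca} (for the first,
see also \cite{CLT}). Both follow quickly from Lemma \ref{stab}.

\begin{lemma}\label{inv}
We have $w^2=1$.
\end{lemma}

\begin{proof}
Suppose $\alpha>0$ and $w^{-1}\alpha>0$. By Lemma \ref{stab}, $x$ fixes
$e_\alpha$, so
$\Ad(u)e_\alpha=\Ad(\dot w^{-1})e_\alpha\in\mathfrak g_{w^{-1}\alpha}$. The
component of $\Ad(u)e_\alpha$ in $\mathfrak g_\alpha$ is $e_\alpha$, whence
$w^{-1}\alpha=\alpha$. Thus $w^{-1}$ changes the sign of every root that it
does not fix. Since it permutes these roots, $w^{-2}$ preserves $\Phi^+$, and
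so $w^2=1$.
\end{proof}

\begin{lemma}\label{any}
Every $y\in\cO\cap wB$ lies in the dense $B$-orbit, and $T\cap C(y)=T_x$.
\end{lemma}

\begin{proof}
By \eqref{upper} and Lemma \ref{stab}, $\dim (B\cap C(y))\le\dim (B\cap H)$, so
the $B$-orbit of $y$ is the dense one. Lemma \ref{stab} now applies to $y$ as
well. It shows that $T\cap C(y)$ and $T_x$ are the images of conjugate
subgroups of $B$ in the abelian group $B/U=T$.
\end{proof}

So $x$ may be any point of $\cO\cap wB$. We now define $S_\cO$. By Lemma
\ref{inv}, $A=\{t\,w(t)\mid t\in T\}$ is a subtorus of $T^w$, and a weight
$\lambda$ is trivial on $A$ exactly when $w\lambda=-\lambda$. If $t\in T^w$,
then $t^2\in A$, so $t^2=a^2$ for some $a\in A$, and $ta^{-1}\in T_2$. Hence
$T^w=A\,(T^w\cap T_2)$. It follows that $A=(T^w)^\circ$ and $T^w=A\times R$,
where $R$ is any complement of $A\cap T_2$ in $T^w\cap T_2$. Put
$S_\cO=R\cap H$. By Lemma \ref{stab}, $T_x=A\times S_\cO$, so that for
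$\lambda\in P$
\begin{equation}\label{cond}
\lambda(T_x)=1\iff w\lambda=-\lambda\ \text{ and }\ \lambda(S_\cO)=1 .
\end{equation}

\begin{theorem}\label{main}
The $G$-module $k[\cO]$ is multiplicity-free, and
\[
\lambda(\cO)=\{\lambda\in P^+\mid\lambda(T_x)=1\}
=\{\lambda\in P^+\mid w\lambda=-\lambda,\ \lambda(S_\cO)=1\}.
\]
\end{theorem}

\begin{proof}
The second equality is \eqref{cond}. A non-zero $B$-eigenvector $F\in k[\cO]$
of weight $\lambda$ satisfies $F(b^{-1}xb)=\lambda(b)F(x)$ for $b\in B$. By
density, $F$ is determined by $F(x)$. Hence the multiplicity is one,
$F(x)\ne0$, and $\lambda(T_x)=1$.

Conversely, let $\lambda\in P^+$ be trivial on $T_x$. By Lemma \ref{stab} it is
trivial on $B\cap H$, so
\[
F(b^{-1}xb)=\lambda(b)\qquad(b\in B)
\]
defines a regular function on the dense $B$-orbit, which is a $B$-eigenvector
of weight $\lambda$. We must show that $F$ extends to $\cO$.

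Let $v$ be a highest weight vector of $V(\lambda)$. The vector $xv=\dot wv$ has
weight $w\lambda$, which is $-\lambda$ by \eqref{cond}. Choose a linear form
$f$ on $V(\lambda)$ with $f(xv)=1$ that vanishes on all the other weight
spaces. For $b\in B$, the vector $b^{-1}xv$ is $\lambda(b)\,xv$ plus terms of
higher weight. Therefore
\[
f(b^{-1}xb\,v)=\lambda(b)\,f(b^{-1}xv)=\lambda(b)^2=F(b^{-1}xb)^2 .
\]
So $F^2$ is the restriction of the regular function $g\mapsto f(gv)$ on $G$.
The local rings of the smooth variety $\cO$ are integrally closed, and hence
$F\in k[\cO]$.
\end{proof}

This proves the theorem of the introduction. In particular $\lambda(\cO)$ is
saturated, that is, $\Z\lambda(\cO)\cap P^+=\lambda(\cO)$. The same argument
gives the companion statement of \cite{Co}, Theorem 3.22, on the
simply-connected cover $\hat\cO=G/H^\circ$.

\begin{corollary}
We have
$\lambda(\hat\cO)=\{\lambda\in P^+\mid w\lambda=-\lambda,\
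\lambda(R\cap H^\circ)=1\}$.
\end{corollary}

\begin{proof}
By \eqref{open}, the base point $o$ of $G/H^\circ$ has a dense $B$-orbit. Since
$AU^w$ is connected, the stabilizer of $o$ in $B$ is $(R\cap H^\circ)AU^w$. As
above, a weight that occurs is trivial on this group. Conversely, if
$\lambda\in P^+$ is trivial on it, put $F(b^{-1}.o)=\lambda(b)$. With $f$ and
$v$ as above, $F^2$ is the restriction of the regular function
$g.o\mapsto f(gxg^{-1}v)$, so $F$ is regular on $\hat\cO$.
\end{proof}

The proofs in this section are valid for every connected semisimple group $G$,
with $P$ the character group of $T$.

\section{Description of $\lambda(\cO)$}

Put $\Lambda=\{\lambda\in P\mid\lambda(T_x)=1\}$. Then
$\lambda(\cO)=\Lambda\cap P^+$, and $S_\cO$ is the common kernel of $\Lambda$
in $R$, so it suffices to find $\Lambda$. Consider the root system
\[
\Psi=\{\beta\in\Phi\mid w\beta=-\beta\}.
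\]
Write $u$ as a product of elements of the positive root subgroups, in a fixed
order, and let $\Gamma$ be the set of roots whose factor is not $1$.

\begin{proposition}\label{sym}
We have $\Gamma\subseteq\Psi$ and $\Lambda=(1-w)P+\Z\Gamma$. Moreover $\Lambda$
is stable under the Weyl group of $\Psi$.
\end{proposition}

\begin{proof}
An element of $T^w$ commutes with $x=\dot wu$ if and only if it commutes with
$u$. So $T_x$ is the common kernel of $(1-w)P$ and $\Gamma$, which gives the
formula for $\Lambda$. Then $\Gamma\subseteq\Psi$ by \eqref{cond}.

Let $\alpha$ be a simple root of $\Psi$, for the positive system
$\Psi\cap\Phi^+$. If $\alpha\in\Gamma$, then
$s_\alpha\Lambda\subseteq\Lambda+\Z\alpha=\Lambda$. If $\alpha\notin\Gamma$,
then $s_\alpha\Gamma\subseteq\Phi^+$. As $s_\alpha$ commutes with $w$, the
element $\dot s_\alpha x\dot s_\alpha^{-1}$ then lies in $\cO\cap wB$, and
$s_\alpha(T_x)=T_x$ by Lemma \ref{any}.
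\end{proof}

Conjugation by the reflection in a root absent from $u$ is also used in
\cite{Ca}, where it serves to study $w$.

Let $\theta$ be the highest root and $\theta_s$ the highest short root of
$\Phi$, and let $\Psi_l$ be the set of long roots of $\Phi$ that lie in $\Psi$.
In the simply-laced case all roots count as long and $\theta_s=\theta$. We use
the notation of \cite{Bo} for roots and weights.

We take the following facts from the list of spherical classes and of their
elements $w$ in \cite{CCC}, which is reproduced in \cite{Co}, Section 4. The
element $w$ is a product $s_{\beta_1}\cdots s_{\beta_r}$ of reflections in
pairwise orthogonal roots, and one of the following holds.
\begin{itemize}
\item[(A)] $\Psi=\{\pm\beta_1,\dots,\pm\beta_r\}$.
\item[(B)] $\Psi$ is irreducible of rank at least $2$ and contains $\theta$ and
$\theta_s$. Explicitly, $\Psi$ is $\Phi$ itself, or the system $B_r$, $C_r$ or
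$D_r$ on the first $r$ coordinates in a classical type, or a $D_4$ in $E_6$,
$E_7$ or $E_8$, or a $B_2$ in $F_4$.
\end{itemize}
Multiplying $\cO$ by a central element changes neither $w$ nor $T_x$. Up to
such a factor, the classes for which $\Phi$ has two root lengths, (B) holds and
$H$ is not semisimple form three families.
\begin{itemize}
\item[I.] In $B_n$: the unipotent classes
$(3,2^{2\ell-2},1^{2n+2-4\ell})$ with $2\le2\ell\le n$, where
$\Psi=B_{2\ell}$, and the semisimple classes with $H$ of type $T_1B_{n-1}$,
where $\Psi=B_2$.

In $C_n$: the unipotent classes $(2^\ell,1^{2n-2\ell})$ with $\ell\ge2$, where
$\Psi=C_\ell$, and the semisimple classes with $H$ of type
$T_1\tilde A_{n-1}$, where $\Psi=C_n$.

In $F_4$: the unipotent classes $\tilde A_1$ and $A_1+\tilde A_1$, where
$\Psi=B_2$ and $\Psi=F_4$ respectively.

\item[II.] The unipotent classes $(3,2^{n-1})$ in $B_n$ with $n$ odd, and
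$\tilde A_1$ in $G_2$. Here $w=-1$.

\item[III.] The classes of mixed elements, and the semisimple classes with $H$
of type $T_1A_{n-1}$ in $B_n$ or $T_1C_{n-1}$ in $C_n$. Here $H$ lies in a
subgroup of type $D_n$ in $B_n$, of type $C_\ell C_{n-\ell}$ with $0<\ell<n$ in
$C_n$, or of type $B_4$ in $F_4$.
\end{itemize}

\begin{theorem}\label{lattice}
For a spherical conjugacy class $\cO$ we have $\lambda(\cO)=\Lambda\cap P^+$,
where
\[
\Lambda=
\begin{cases}
(1-w)P&\text{if $H$ is semisimple},\\
\Z\Psi_l&\text{if $\cO$ belongs to family {\rm I}},\\
\Z\Psi=\{\lambda\in\Z\Phi\mid w\lambda=-\lambda\}&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
The $\beta_i$ lie in $\Psi$ and span $\ker(1+w)$. With Proposition \ref{sym}
this gives $(1-w)P\le\Lambda\le\Z\Psi$. As $\Psi$ is the intersection of $\Phi$
with a subspace, a basis of $\Psi$ is part of some basis of $\Phi$ (\cite{Bo},
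VI, \S1.7, Proposition 24). Hence $\Z\Psi=\Z\Phi\cap\ker(1+w)$.

In case (A), the same fact provides for each $i$ a weight $\mu$ with
$\langle\mu,\beta_j^\vee\rangle=\delta_{ij}$ for all $j$. Then
$(1-w)\mu=\beta_i$, so $(1-w)P=\Lambda=\Z\Psi$.

Assume (B). By Proposition \ref{sym}, $\Lambda$ contains all or none of the
roots of $\Psi$ of a given length. The modules $V(\theta)=\mathfrak g$ and
$V(\theta_s)$ are self-dual, so Theorem \ref{main} and Frobenius reciprocity
give
\[
\theta\in\Lambda\iff\mathfrak g^H\ne0,\qquad
\theta_s\in\Lambda\iff V(\theta_s)^H\ne0 .
\]
If $\theta_s\in\Lambda$ then $\Lambda=\Z\Psi$, because the roots of minimal
length in $\Psi$ generate $\Z\Psi$.

Suppose $H$ is semisimple. Since $x\in H$, the space $\mathfrak g^H$ lies in
the centre of $\mathfrak h$, and so is zero. Then $\Lambda$ contains no root of
$\Psi$. Hence $\Gamma=\varnothing$ and $\Lambda=(1-w)P$.

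Suppose $H$ is not semisimple. If $x$ is not semisimple, $\mathfrak g^H$
contains the logarithm of its unipotent part. If $x$ is semisimple, $H$ is
reductive and, by Steinberg's theorem \cite{St}, connected, so $\mathfrak g^H$
contains the Lie algebra of its centre. In both cases $\mathfrak g^H\neq0$, so
$\Psi_l\subseteq\Lambda$. This settles the simply-laced types and leaves the
three families.

\emph{Family I.} Let $K$ be the subgroup generated by the root subgroups for
$\Psi_l$. It is a product of groups of type $A_1$, or has type $D_{2\ell}$ with
$\ell\ge2$. The longest element of its Weyl group is $w$, so
$(1-w)P\le\Z\Psi_l$. In the first case $\cO$ contains a product of non-central
elements, one from each factor, and every non-central class of $SL_2$ meets the
open Bruhat cell. In the second case $\cO$ contains the unipotent class
$(3,2^{2\ell-2},1)$ of $K$, to which the list attaches the longest element. So
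in both cases $\cO$ meets the open Bruhat cell of $K$. Conjugating by
$B\cap K$, and using Lemma \ref{any}, we may take $\dot w$ and $u$ in $K$. Then
$\Gamma\subseteq\Psi_l$ and $\Lambda=\Z\Psi_l$.

\emph{Family II.} Here $\Lambda$ contains $2P$ and all long roots. In $B_n$ we
have $\theta_s=2\omega_n-(e_2+e_3)-\dots-(e_{n-1}+e_n)$. In $G_2$ the weight
$3\theta_s$ is a sum of two long roots. In both cases $\theta_s\in\Lambda$.

\emph{Family III.} The subgroup containing $H$ fixes a non-zero vector of
$V(\theta_s)$. For $D_n$ this is clear, as $V(\theta_s)=k^{2n+1}$. The group
$C_\ell C_{n-\ell}$ has two independent invariants in
$\bigwedge^2k^{2n}=V(\theta_s)\oplus k$. Under $B_4$, the $26$-dimensional
module of $F_4$ has summands of dimensions $1$, $9$ and $16$. So again
$\theta_s\in\Lambda$.
\end{proof}

Theorem \ref{lattice} gives the column $\lambda(\cO)$ of Tables 1--26 in
\cite{Co}. For instance, the unipotent class $4A_1$ of $E_8$ has $w=-1$, so
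$\Lambda=\Z\Phi=P$ and every simple module occurs, as was shown in \cite{AHV}.

\end{document}
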